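# Avalanches in the lung: The size distribution over an entire inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cayley-tree model of lung inflation of Barabási, Buldyrev, Stanley, and Suki for the sizes of *all* avalanches, in the limit of a large tree. Using a transport equation for the percolation cluster, we derive the mean number of avalanches of a given size, with a rigorous error bound. It is an inverse-square law multiplied by an explicit sawtooth that survives the limit. The same equation gives the first-avalanche distribution with its exact amplitude. We find that on every tree of bounded asymmetry, a single inflation of $M$ alveoli produces of order $M/(s\ln M)$ avalanches of size at least $s$, and that the prefactor is exactly 1 for generic flow-dividing trees. Thresholds that grow with the generation can change the exponent without destroying the power law.

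---

The inflation of a collapsed lung is a physiological process in which a branching structure turns local disorder into events of very different sizes. Closed airways reopen in bursts, and the resulting jumps in airway resistance follow power laws [1]. The volumes recruited by successive bursts have also been inferred from measurements [2].

Barabási, Buldyrev, Stanley, and Suki [3] modeled this process by a Cayley tree with random opening pressures. They calculated the exponents of the *first* avalanche and left the full inflation untreated. Sujeer *et al.* [4] simulated all avalanches on symmetric and asymmetric trees and reported an exponent 2, which they related to percolation theory. Later work addressed pressure-volume curves and the intervals between crackles [5].

Run backward in time, the model is the random cutting of a tree, for which the *number* of cuts is well understood [6]. Patron [7] calculated how often random removal of nodes detaches a complete subtree of a Cayley tree. Inverse-square laws are known for the pieces cut from random recursive trees [8] and for the largest non-giant percolation clusters of split trees, with a periodic analog on regular trees [9]. To our knowledge, the frequency of an avalanche of a given large size in the lung model has not been determined.

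In this paper, we determine it. The exponent 2 is correct only on average, because the distribution is a sawtooth whose local slope is not $-2$. We also prove that the average exponent is the same for all trees of bounded asymmetry, and we find how a generational dependence of the thresholds can change it.

The model [3] is a binary tree with generations $i=0,\ldots,N$. Airway $(i,j)$ has a threshold $P_{ij}$, and the thresholds are independent and uniform on $[0,1]$. The pressure at the root rises slowly from 0 to 1. An airway opens once its parent is open and the pressure has reached its threshold. The airways that open at the same pressure form an avalanche.

In Definition A, the size $s$ of an avalanche counts only its alveoli, the airways of generation $N$. In Definition B, it counts all its airways. We treat both together, with $\phi=0$ for A and $\phi=1$ for B. An airway of generation $N-k$ has *height* $k$, and its full subtree has size $M_k=2^k$ (A) or $M_k=2^{k+1}-1$ (B). We write $M=M_N$.

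An airway triggers an avalanche exactly when its threshold exceeds those of all its ancestors. If its height is $k$ and its threshold is $p$, this has probability $p^{N-k}$. The avalanche is then the percolation cluster of that airway, each descendant being occupied with probability $p$. Let $S_k$ be the size of this cluster, and let $P_k(p,s)=\mathrm{Prob}(S_k=s)$. The mean number of avalanches of size $s$ in one inflation is

$$
\mathcal N(s)=\sum_{k=0}^N\int_0^1(2p)^{N-k}P_k(p,s)\,dp. \tag{1}
$$

The term $k=N$ is the first-avalanche distribution $\Pi(s)$ of Ref. [3].

The smallest sizes are elementary (compare [7]). On average $2^{N-k}/(N-k+1)$ avalanches start at height $k$, and $2^{N-k}/(N-k+2^{k+1}-1)$ of them fill their subtree. The total number of avalanches is therefore asymptotic to $2^{N+1}/N$. Complete subtrees dominate only for $s\ll N$.

Our main result concerns the larger avalanches. *Let $n$ be the smallest integer with $M_n\ge s$. For both definitions, as $N\to\infty$,*

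$$
\mathcal N(s)=\frac{M}{s^2}\left[\sum_{k=n}^{N}\frac1k\left(\frac{s}{M_k}\right)^{N/k}+O\!\left(\frac{\ln N}{n^{3/2}}\right)\right], \tag{2}
$$

*uniformly for $\ln^3N\le n\le N$ and $s\le(1-N^{-2})M_n$.*

The last condition excludes only a fraction $O(N^{-2})$ of the sizes. For $s\ge M^\epsilon$, with any fixed $\epsilon>0$, the relative error is $O(N^{-1/2}\ln N)$. In particular, if $n/N\to\alpha\in(0,1)$, then

$$
\mathcal N(s)=[1+o(1)]\,\frac{M}{Ns^2}\;\frac{(s/M_n)^{1/\alpha}}{\alpha\,(1-2^{-1/\alpha})}. \tag{3}
$$

On a double logarithmic plot, $\mathcal N(s)$ thus has slope $1/\alpha-2$ between consecutive values of $M_n$, and it drops by a factor $2^{1/\alpha}$ at each of them. For $\alpha<1/2$ it *increases* between the drops. For $n\ll N$ the teeth narrow into spikes, and Eq. (2) gives their shape and an upper bound between them.

For the first avalanche we prove that, for both definitions and uniformly for $M^\epsilon\le s\le M^{1-\epsilon}$,

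$$
\Pi(s)=[2+o(1)]\,\frac{1-s^{-1/N}}{Ns}. \tag{4}
$$

This establishes, in that range, the form obtained in Ref. [3] by a saddle point approximation, and it fixes the amplitude.

We begin the derivation with two elementary estimates. Write $q=1-p$ and $\mu=2p$. Fix $p_0\in(\frac12,1)$ and take $p\ge p_0$. The positive constants $C$ and $c$ may change from line to line, and they depend only on parameters declared fixed. The mean $a_k=\langle S_k\rangle$ obeys $a_0=1$ and $a_{k+1}=\phi+\mu a_k$, while $\mathrm{Var}\,S_{k+1}=\mu\,\mathrm{Var}\,S_k+\mu qa_k^2$. Hence

$$
\mu^k\le a_k\le C\mu^k,\qquad \mathrm{Var}\,S_k\le Cq\mu^{2k}. \tag{5}
$$

For given $k$ and $s\ge2$, define

$$
G(p)=\mathrm{Prob}(S_k\ge s),\qquad \rho(p)=ks\,P_k(p,s).
$$

By Russo's formula [10], $pG'(p)$ is the mean number of *pivotal* airways, namely occupied descendants whose removal changes $S_k\ge s$ into $S_k<s$. If $S_k=s$, at least $s-1$ airways are pivotal. Therefore, for every $p\in[0,1]$,

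$$
\rho(p)\le 2k\,G'(p). \tag{6}
$$

This bound loses a factor of order $k$. The key step is that almost every generation contributes about $sP_k(p,s)$ pivotal airways, which gives the transport equation

$$
pG'(p)=\left[1+O\!\left(\frac{\ln N}{k}\right)\right]\rho(p)+\Delta,\qquad
-N^{-2}\le\Delta\le C\left(\frac{\ln N}{q}+k^{1-c}\right). \tag{7}
$$

It holds for large $N$, uniformly for $\ln^3N\le k\le N$, $\log_2s\ge\ln^2N$, and $p_0\le p\le1-N^{-6}$. It converts information about the tail $G$ into the probability of a single size. The classical local limit theorem for branching processes [11] does not suffice here, since it holds at fixed $p$, whereas Eq. (1) is dominated by $q$ of order $1/N$.

To prove Eq. (7) we use characteristic functions, as in [11], but keep track of the dependence on $q$. Let $g_h=\langle e^{\mathrm itS_h}\rangle$ and $u_h=q+pg_h$, so that $g_{h+1}=e^{\mathrm i\phi t}u_h^2$. We claim that

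$$
|u_h|\le 2q+\frac{C}{q|t|\mu^h}\qquad[0<|t|\le\pi]. \tag{8}
$$

By Eq. (5), $\langle S_h^2\rangle\le C_0a_h^2$ for some $C_0\ge1$, and so $|1-g_h|\ge|t|a_h-C_0t^2a_h^2/2$. If $|t|\le1/C_0$, choose $h_0$ with $1/(3C_0)\le|t|a_{h_0}\le1/C_0$, which is possible because $a_{h+1}\le3a_h$. Otherwise take $h_0=0$, for which $g_0=e^{\mathrm it}$. In both cases $|1-g_{h_0}|\ge c$ and $|t|\mu^{h_0}\le\pi$. The identity

$$
|u_h|^2=q+p|g_h|^2-pq|1-g_h|^2
$$

then gives $1-|u_{h_0}|\ge cq$.

For $h\ge h_0$, set $z_h=1/(1-|u_h|)$. From $|u_{h+1}|\le q+p|u_h|^2$ we get $z_{h+1}\le(z_h+1)/\mu$, and thus

$$
z_h\le\frac1{\mu-1}+\frac{C\mu^{h_0-h}}{q}.
$$

The function $1-1/z$ equals $2q$ at $z=1/(\mu-1)$ and has slope at most 1 for $z\ge1$. This proves Eq. (8) for $h\ge h_0$. For $h<h_0$ its right side exceeds 1 once $C\ge\pi$.

Now consider an airway $j$ generations below the top of the cluster, and condition on its belonging to the cluster. Then $S_k=R_j+S'$, where $S'$ comes from the subtree of that airway and is distributed as $S_{k-j}$. The remainder $R_j$ is independent of $S'$ and has characteristic function

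$$
\psi_j=e^{\mathrm i\phi jt}\,u_{k-1}u_{k-2}\cdots u_{k-j}.
$$

Put $\omega=q|t|\mu^k$, and fix $\beta$ with $4p_0(1-p_0)<\beta<1$. Since $2q\mu=4pq$, Eq. (8) gives $|u_{k-l}|\le\beta/\mu$ whenever $\mu^l\le c\omega$. The other factors have modulus at most 1, and $\beta/\mu\le\mu^{-1-\log_2(1/\beta)}$. Hence

$$
|\psi_j|\le C(1+\omega)^{-1-c}+(\beta/\mu)^j. \tag{9}
$$

We compare the two quantities

$$
I_j(s)=\mu^j\,\mathrm{Prob}(R_j<s\le R_j+S'),\qquad
J_j(s)=\mu^j\left\langle S'\,\mathbf 1[R_j+S'=s]\right\rangle .
$$

The first is the mean number of pivotal airways at distance $j$ from the top. The second is the mean contribution to $S_k$ from distances $j$ and beyond, on the event $S_k=s$. Thus

$$
pG'=\sum_{j=1}^kI_j(s),\qquad (s-2^j)P_k(p,s)\le J_j(s)\le sP_k(p,s). \tag{10}
$$

Their Fourier transforms in $s$ are

$$
\hat I_j=\mu^j\psi_j\Big\langle\sum_{l=1}^{S'}e^{\mathrm itl}\Big\rangle,\qquad
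\hat J_j=\mu^j\psi_j\big\langle S'e^{\mathrm itS'}\big\rangle=\sum_{l=j}^kw_l\,\mu^l\psi_l\,g_{k-l}.
$$

The last form counts the cluster generation by generation, with $w_k=1$ and $w_l=\phi$ for $l<k$. The average in $\hat I_j$ has modulus at most $\min(a_{k-j},\pi/|t|)$. Equation (9) therefore yields

$$
|\hat I_j|+|\hat J_j|\le C\mu^k(1+\omega)^{-1-c}+C\beta^j\min(\mu^k,|t|^{-1}). \tag{11}
$$

At small $t$ we use instead the direct bounds

$$
|\hat I_j-\hat J_j|\le\mu^j|t|\langle S'^2\rangle\le C|t|\mu^{2k-j},\qquad
|\hat J_j-\hat J_m|\le C\mu^j\quad[m\le j]. \tag{12}
$$

We invert the transforms, using Eq. (12) for $\omega\le\Omega$ and Eq. (11) for $\omega>\Omega$, where $\Omega\ge1$. For $m\le j\le k-m$ this gives

$$
|I_j(s)-J_m(s)|\le C\left[(\Omega/q)^2\mu^{-m}+\Omega^{-c}/q+k\beta^m\right]. \tag{13}
$$

Choose $\Omega=N^{10/c}$, and then $m=\lceil K\ln N\rceil$ with a large enough constant $K$. Since $q\ge N^{-6}$, the right side is at most $N^{-3}$.

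For the remaining generations, integrating Eq. (11) over all $t$ gives $I_j\le C/q+Ck\beta^j$. Also $I_j\le2^j$, and we use this bound when $2^j\le\sqrt k$. The generations $j<m$ and $j>k-m$ then contribute between 0 and $C(m/q+k^{1-c})$ to $pG'$. The other generations contribute $(k-2m+1)J_m(s)$, up to an error $N^{-2}$. Finally, Eq. (10) gives $J_m(s)=sP_k(p,s)[1+O(1/N)]$. This proves Eq. (7).

The pressures above $1-N^{-6}$, which Eq. (7) omits, are negligible whenever $s\le(1-N^{-2})M_k$. At $q=N^{-6}$ we have $a_k\ge(1-N^{-5})M_k$, so Eq. (5) and Chebyshev's inequality give $1-G\le CN^{-2}$. By Eq. (6),

$$
\int_{1-N^{-6}}^1\rho\,dp\le C/N. \tag{14}
$$

Next we derive Eq. (2). By Eq. (6), $\int_0^1P_k(p,s)\,dp\le2/s$. The terms with $k>n+2\log_2N$ therefore contribute $O(M/(N^2s^2))$ to Eq. (1), and the same is true of the corresponding terms in Eq. (2). The terms with $k<n$ vanish.

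For each remaining $k$, define $p_*=1-q_*$ by $M_kp_*^k=s$. The hypotheses give $N^{-3}\le q_*\le C(\ln N)/k$. We show that $\rho$ is nearly a unit mass in the window between

$$
p_\pm=p_*\pm q_*/\sqrt k .
$$

Put $\eta=q_*\sqrt k/2$. Then $\eta\to0$ and $M_kp_\pm^k=s[1\pm(2+o(1))\eta]$. Choose $j$ with $2^{-j}\le\eta<2^{1-j}$, so that $j=O(\ln N)$ and $jq_*=o(\eta)$.

At $p=p_\pm$, the first $j$ generations below the top are fully occupied, except with probability $O(q_*/\eta)$. Given that they are, the mean of $S_k$ lies between $a_k$ and $p^{-j}a_k$. Since $a_k=M_kp^k[1+O(q)]$, this mean is $M_kp^k[1+o(\eta)]$. The conditional variance is $2^j\,\mathrm{Var}\,S_{k-j}\le Cq_*\eta s^2$. Chebyshev's inequality gives

$$
G(p_-)+[1-G(p_+)]\le Cq_*/\eta=O(k^{-1/2}). \tag{15}
$$

Take $p_0=3/4$ and integrate Eq. (7) over the window. There $p=1-O(k^{-1}\ln N)$, and the integral of $\Delta$ is $O(k^{-1/2}\ln N)$. Hence

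$$
\int_{p_-}^{p_+}\rho\,dp=1+O(k^{-1/2}\ln N).
$$

The mass of $\rho$ outside the window is $O(k^{-1/2})$. Indeed, below $3/4$ it is at most $2kG(3/4)\le Ck(3/2)^k/s$, by Eq. (6) and Markov's inequality, and $s\ge2^{k-1}/N^2$. Above $1-N^{-6}$ we have Eq. (14). Elsewhere Eq. (7) gives $\rho\le2G'+2N^{-2}$, and Eq. (15) applies.

The derivative of $p^{N-k}$ is at most $1/q$, so this factor varies by $O(k^{-1/2})$ across the window. Consequently

$$
\int_0^1(2p)^{N-k}P_k(p,s)\,dp=\frac{2^{N-k}}{ks}\left[p_*^{N-k}+O\!\left(\frac{\ln N}{\sqrt k}\right)\right].
$$

Here $p_*^{N-k}=(M_k/s)(s/M_k)^{N/k}$ and $2^{N-k}M_k=M[1+O(2^{-k})]$. The errors decrease geometrically in $k$, and $2^{N-n}\le M/s$. Summing over $k$ proves Eq. (2).

To derive Eq. (4), take $k=N$ and $2p_0=2^{\epsilon/2}$. Now define $2p_*=s^{1/N}$ and $p_\pm=p_*\exp(\pm N^{-1}\ln^2N)$, so that $(2p_\pm)^N=s\exp(\pm\ln^2N)$. Below $p_-$, the mass of $\rho$ is $o(1)$ by Eq. (6) and Markov's inequality. Above $p_+$, we use $J_m(0)=0$ and invert the transform for $J_m(s)-J_m(0)$. Splitting at $\omega=\Omega$ as before, and using $|e^{-\mathrm its}-1|\le s|t|$, we find

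$$
J_m(s)\le C(\Omega/q)^2s\mu^{-N}+N^{-3}.
$$

With Eqs. (10) and (14), this shows that the mass above $p_+$ is also $o(1)$. Integrating Eq. (7) over the window, and noting that $G(p_-)\to0$, we obtain

$$
Ns\,\Pi(s)=p_*G(p_+)+o(1).
$$

It remains to find $G(p_+)$. Let $Z_j$ be the number of cluster airways in a fixed generation $j$. By Eq. (5) and the second-moment inequality, each of them independently heads a cluster of size at least $a_{N-j}/2\ge s$ with probability at least $c$. Thus

$$
1-\langle(1-c)^{Z_j}\rangle\le G(p_+)\le\mathrm{Prob}(Z_j>0).
$$

Both bounds are polynomials in $p$. As $j\to\infty$, both tend to the survival probability $(2p-1)/p^2$ [12]. We let $N\to\infty$ along any subsequence on which $p_*$ converges, and then let $j\to\infty$. This gives $Ns\,\Pi(s)=2-1/p_*+o(1)$, which is Eq. (4).

We now ask which features of the solution persist when the assumptions of the model are relaxed. Let $X(s)$ be the number of avalanches of size at least $s$ in one inflation, and let $\mathcal C(s)=\langle X(s)\rangle$.

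(i) The first assumption is that the thresholds are uniform. The avalanches depend only on the order of the thresholds, so all the results above hold unchanged for any common continuous distribution.

(ii) The second assumption is that the tree is symmetric. Consider any binary tree in which each daughter serves at least a fixed fraction $r>0$ of the alveoli of its parent. Let $M$ be its total size and $L=\ln M$. *For both definitions, as $M\to\infty$ with $1\le s\le M^{1-\epsilon}$,*

$$
\frac{cM}{s\ln M}\le\mathcal C(s)\le\frac{CM}{s\ln M},\qquad
\frac{X(s)}{\mathcal C(s)}\to1\ \text{ in probability}. \tag{16}
$$

The average exponent is therefore 2 on every such tree, already in a single inflation.

To prove this, let airway $v$ have generation $d_v$, full subtree size $M_v$, and cluster size $S_v$ with mean $a_v(p)$. Along any path $M_v$ shrinks by a factor between $r/2$ and $1-r$ per generation. Hence $d_v=O(L)$, and a path contains a bounded number of airways with $x\le M_v<2x$. Summing over $x=s,2s,4s,\ldots$ shows that the subtree of $v$ contains at most $CM_v/s$ airways $w$ with $M_w\ge s$. The whole tree contains at least $cM/s$ of them, because every alveolus is served by one with $s\le M_w\le Cs$.

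We discard the airways with $d_v<\epsilon L/2$, which number at most $2M^{\epsilon/2}=o(M/(sL))$. Let $V$ be the set of remaining airways with $M_v\ge s$. Each is a trigger with probability $1/(d_v+1)=O(1/L)$, which gives the upper bound in Eq. (16).

The Efron-Stein inequality [13] gives $\mathrm{Var}\,S_v\le q\sum_wM_w^2\le CqM_v^2$, where $w$ runs over the descendants of $v$. This allows us to replace each cluster size by its mean. Define

$$
\mathcal C_0(y)=\sum_{v:\,d_v\ge\epsilon L/2}\ \int_0^1p^{d_v}\,\mathbf 1[a_v(p)\ge y]\,dp .
$$

Then, for fixed $\delta\in(0,1)$,

$$
\mathcal C_0((1+\delta)s)-o\!\left(\frac{M}{sL}\right)\le\mathcal C(s)\le\mathcal C_0((1-\delta)s)+o\!\left(\frac{M}{sL}\right). \tag{17}
$$

Indeed, the airways with $M_v>L^{1/3}s$ contribute $O(M/(sL^{4/3}))$ to each quantity. For any other $v\in V$, Chebyshev's inequality and $\int_0^1qp^{d_v}dp=O(L^{-2})$ bound the error by $O(L^{-4/3})$.

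If $M_v\ge3s$ and $q\le c/L$, then $p^{d_v}\ge1/2$ and $a_v\ge M_v/2$. Thus $\mathcal C_0(3s/2)\ge cM/(sL)$, which gives the lower bound in Eq. (16).

For the fluctuations, put $j=\lceil\sqrt L\rceil$. Two airways $v,w\in V$ with different ancestors in generation $j$ have disjoint subtrees and at most $j$ common ancestors. Given their thresholds $p$ and $p'$, both are triggers with probability at most $p^{d_v-j}(p')^{d_w}$. The covariance of their contributions to $X(s)$ is therefore at most

$$
\frac1{d_w+1}\left[\frac1{d_v-j+1}-\frac1{d_v+1}\right]=O(L^{-5/2}).
$$

There are at most $C(1-r)^j(M/s)^2$ other pairs. The contribution of $V$ thus has variance $O(L^{-1/2})\,\mathcal C(s)^2$, which completes the proof of Eq. (16).

On the symmetric tree, Eq. (17) also describes sizes below the range of Eq. (2). If $n=o(N)$, then $a_k=M_k[1-o(1)]$ for $k=n+O(1)$ and $q=O(1/N)$. For $s\le(1-\delta)M_n$, almost every avalanche starting at height $n$ or above therefore reaches size $s$. This gives the staircase $\mathcal C(s)=[1+o(1)]\,2^{N-n+1}/N$.

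Asymmetry can remove the oscillations altogether. Consider a deterministic version of the flow-dividing tree of Kitaoka and Suki [14]. The root carries a flow $Q$. An airway with flow $f>1$ divides it into $\lambda f$ and $(1-\lambda)f$, and an airway with $f\le1$ is an alveolus. *If $\lambda\in(0,\frac12)$ is fixed and $\ln\lambda/\ln(1-\lambda)$ is irrational, then*

$$
\mathcal C(s)=[1+o(1)]\,\frac{M}{s\ln M}\qquad[s\to\infty,\ s\le M^{1-\epsilon}]. \tag{18}
$$

The amplitude depends neither on $\lambda$ nor on the definition of size. It also matches Eq. (3), in which $s^2\mathcal N(s)$ averages to $M/\ln M$ over one tooth on the scale of $\ln s$.

To derive Eq. (18), note that alveolar flows lie in $(\lambda,1]$, so the preceding results apply with $r=\lambda^2$. We count airways by the renewal method familiar from split trees [6]. Descend from the root, choosing each daughter in proportion to its flow. Then $Y_d=\ln(Q/f)$, after $d$ steps, is a random walk with non-lattice increments of mean

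$$
H=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda).
$$

By the key renewal theorem [15], the number of nonterminal airways is

$$
\sum_d\left\langle e^{Y_d}\,\mathbf 1[Y_d<\ln Q]\right\rangle=[1+o(1)]\,Q/H .
$$

The descent reaches each alveolus with probability at least $\lambda/Q$. By the law of large numbers, all but a vanishing fraction of the alveoli therefore lie in generations $[1+o(1)](\ln Q)/H$. The same holds for the airways, since all but a fraction $O(1/b)$ of them have $M_v<b$ and so lie within $b$ generations of an alveolus.

We apply these facts twice, with $\alpha=(\ln s)/L$ and $p=1-x/L$ at fixed $x$. First, the subtree of $v$ is a tree of the same kind, with root flow $f_v$. For $M_v$ of order $s$, this gives

$$
M_v=[1+o(1)]\,Mf_v/Q,\qquad a_v=M_v\left[e^{-\alpha x/H}+o(1)\right].
$$

Second, the airways with flow above $f$ are the nonterminal airways of the tree with root flow $Q/f$. For fixed $y$, there are consequently $[1+o(1)]M/(Hys)$ airways with $M_v\ge ys$, and almost all of them have $p^{d_v}=e^{-(1-\alpha)x/H}+o(1)$.

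The condition $a_v\ge s$ corresponds to $y=e^{\alpha x/H}$. The airways with $M_v>bs$ affect the count by $O(M/(bs))$, which is negligible as $b\to\infty$. Moreover, the integrand of $\mathcal C_0(s)$, summed over $v$, is at most $C(M/s)e^{-\epsilon x/2}$. Dominated convergence gives

$$
\mathcal C_0(s)=[1+o(1)]\,\frac{M}{sL}\int_0^\infty e^{-(1-\alpha)x/H}\,e^{-\alpha x/H}\,\frac{dx}{H}=[1+o(1)]\,\frac{M}{sL}.
$$

The same calculation applies at $(1\pm\delta)s$. Letting $\delta\to0$ in Eq. (17) proves Eq. (18).

(iii) The third assumption is that the thresholds do not depend on the generation. In the simulations of Refs. [3,4] a strong dependence destroyed scaling, and Ref. [3] took the observed power laws as indirect evidence against such a dependence. Over an entire inflation, however, the outcome depends on the tail of the threshold distribution.

On the symmetric tree, let $P_{ij}=\kappa^i\xi_{ij}$ with fixed $\kappa>1$, and raise the pressure until every airway is open. Suppose that the $\xi_{ij}\ge1$ are independent with a common continuous distribution, and that $cx^{-\zeta}\le\mathrm{Prob}(\xi>x)\le Cx^{-\zeta}$ for $x\ge1$ and some fixed $\zeta>0$. *Then, for both definitions and all $1\le s\le M/2$,*

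$$
cMs^{1-\gamma}\le\mathcal C(s)\le CMs^{1-\gamma},\qquad \gamma=2+\zeta\log_2\kappa. \tag{19}
$$

For the upper bound, an airway can be opened by a trigger $l$ generations above it only if that trigger has $\xi\ge\kappa^l$. At least half the size of any avalanche of size $s$ or more comes from distances $l\ge\log_2s-2$. Summing over the $M$ counted airways,

$$
\frac s2\,\mathcal C(s)\le CM\sum_{l\ge\log_2s-2}\kappa^{-\zeta l}\le CMs^{-\zeta\log_2\kappa}.
$$

For the lower bound, fix $b$ with $\sum_{h\ge0}\mathrm{Prob}(\xi>b\kappa^h)\le1/4$, and call an airway *stiff* if its threshold exceeds $b\kappa^N$. A given downward path contains a stiff airway with probability at most $1/4$. Let $k$ be the smallest height with $M_k\ge2s$.

An airway of height $k$ is stiff with probability at least $c\kappa^{-\zeta k}$. With probability at least $3/4$ it has no stiff ancestor. By Markov's inequality, with probability at least $1/2$ its stiff descendants cut off at most half the size of its subtree. These three events are independent, and together they produce an avalanche of size at least $s$. Hence $\mathcal C(s)\ge c\,2^{N-k}\kappa^{-\zeta k}$, which proves Eq. (19).

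For the ratio $\kappa=1/0.86$ used in Ref. [3], the exponent is $\gamma\approx2+0.22\,\zeta$. If the tail of $\xi$ is lighter than every power, the upper bound holds for every $\zeta$, and scaling is indeed lost.

In summary, we have obtained the size distribution of the avalanches of an entire inflation in the Cayley-tree model of the lung. Our main result, Eq. (2), resolves individual sizes and shows that the inverse-square law carries a sawtooth that does not fade as the tree grows. Bounded asymmetry leaves the average exponent unchanged, and generic flow division replaces the oscillations of the cumulative distribution by the parameter-free law $M/(s\ln M)$. These are results for large trees, and we have not assessed their numerical accuracy at the 10–14 generations thought to close in real lungs. Finally, Eq. (19) shows that a power law alone does not exclude a strong generational dependence of the thresholds, so a test based on recruitment data should use the value of the exponent.

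---

[1] B. Suki, A.-L. Barabási, Z. Hantos, F. Peták, and H. E. Stanley, Nature **368**, 615 (1994).

[2] B. Suki *et al.*, J. Appl. Physiol. **89**, 2030 (2000).

[3] A.-L. Barabási, S. V. Buldyrev, H. E. Stanley, and B. Suki, Phys. Rev. Lett. **76**, 2192 (1996).

[4] M. K. Sujeer *et al.*, Phys. Rev. E **56**, 3385 (1997).

[5] A. Majumdar *et al.*, Phys. Rev. Lett. **87**, 058102 (2001); A. M. Alencar *et al.*, *ibid.* **87**, 088101 (2001).

[6] S. Janson, "Random records and cuttings in complete binary trees," in *Mathematics and Computer Science III* (Birkhäuser, 2004); C. Holmgren, Adv. Appl. Probab. **43**, 151 (2011). Our triggers are the "records" of these papers.

[7] A. Patron, "Avalanche-size distribution of Cayley tree," arXiv:2210.14078.

[8] A. Iksanov and M. Möhle, Electron. Commun. Probab. **12**, 28 (2007); E. Baur and J. Bertoin, arXiv:1406.2238.

[9] G. Berzunza and C. Holmgren, arXiv:2003.12018; see also J. Bertoin, arXiv:1211.3822.

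[10] L. Russo, Z. Wahrsch. Verw. Gebiete **56**, 229 (1981). For an increasing event on finitely many independent sites, $p\,d\,\mathrm{Prob}/dp$ equals the mean number of occupied sites whose removal destroys the event.

[11] S. Dubuc and E. Seneta, Ann. Probab. **4**, 490 (1976); P. E. Ney and A. N. Vidyashankar, arXiv:math/0407059.

[12] T. E. Harris, *The Theory of Branching Processes* (Springer, 1963), Chap. I. The iterates of the offspring generating function converge on $[0,1)$ to the extinction probability, here $(q/p)^2$.

[13] B. Efron and C. Stein, Ann. Stat. **9**, 586 (1981); J. M. Steele, *ibid.* **14**, 753 (1986). If changing site $w$ changes a function of independent sites by at most $c_w$, its variance is at most $pq\sum_wc_w^2$.

[14] H. Kitaoka and B. Suki, J. Appl. Physiol. **82**, 968 (1997).

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Chap. XI. For positive non-lattice increments of mean $H$, and directly Riemann integrable $F$ vanishing on the negative axis, $\sum_d\langle F(x-Y_d)\rangle\to H^{-1}\int_0^\infty F$ as $x\to\infty$. We use $F(x)=e^{-x}$ for $x>0$.
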